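\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
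\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Weakly transverse Boussinesq systems]{Long time existence and ill-posedness for weakly transverse Boussinesq systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract}. We study the weakly transverse Boussinesq systems of Lannes and Saut on the whole interior $a,c,f,g<0<b,d,e$ of the set of linearly well-posed parameters. For the modified systems of Li, Saut and Xu we prove existence on the time scale $1/\e$ for all these parameters, with no curl-free condition. For the original systems we find a sharp threshold. They are well-posed on the time scale $1/\e$ if $\frac1d+\frac1e+\frac1f+\frac1g<0$. Otherwise there are arbitrarily small curl-free data with no local solution, even if a fixed loss of derivatives is allowed. The proofs concern the operator in $x$ that multiplies $\p_y$: we either symmetrize it exactly or show that it can have a non-real eigenvalue.

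\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The general setting}

We consider surface water waves whose amplitude, longitudinal wavelength and transverse wavelength are of order $\e$, $\e^{-1/2}$ and $\e^{-1}$ times the depth, with $\e\ll1$. The classical model in this regime is the Kadomtsev--Petviashvili equation, which imposes a zero mass constraint and has poor accuracy. Lannes and Saut \cite{LS} proposed instead the systems
\begin{equation}\label{WTB}
\left\{\begin{aligned}
&Bv_t+A\z_x+\e\bigl(vv_x+\tfrac12ww_x+\tfrac\gamma2wv_y\bigr)=0,\qquad t>0,\ (x,y)\in\R^2,\\
&Ew_t+\gamma F\z_y+\e\bigl(\tfrac12vw_x+\tfrac\gamma2vv_y+\gamma ww_y\bigr)=0,\\
&D\z_t+Cv_x+\gamma Gw_y+\e(\z v)_x+\e\gamma(\z w)_y=0,
\end{aligned}\right.
\end{equation}
with $\gamma=\sqrt\e$. They need no such constraint and are consistent with the water wave equations at order $O(\e^2)$. Here $\z$ is the surface elevation, $(v,w)$ is a horizontal velocity, and
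\begin{gather*}
A=1+a\e\p_x^2,\quad C=1+c\e\p_x^2,\quad F=1+f\e\p_x^2,\quad G=1+g\e\p_x^2,\\
B=1-b\e\p_x^2,\quad D=1-d\e\p_x^2,\quad E=1-e\e\p_x^2 .
\end{gather*}
As in \cite{LSX}, the parameters are subject throughout to
\begin{equation}\label{constraint}
a+b+c+d=\tfrac13,\qquad d+e+f+g=\tfrac23 .
\end{equation}
The linearization at rest is well-posed when $b,d,e\ge0$, when $a,c\le0$ or $a=c$, and when $f,g\le0$ or $f=g$, all three conditions being imposed together. In the five-dimensional affine space \eqref{constraint}, this set of parameters is the union of a null set and of its interior
\begin{equation}\label{generic}
a,c,f,g<0,\qquad b,d,e>0 .
\end{equation}

Nonlinear and dispersive effects take a time $1/\e$ to develop, so a model is useful only if its solutions live that long. This is known for the water wave equations \cite{AL} and for the fully symmetric variants of \eqref{WTB} introduced in \cite{LS}. For the isotropic $abcd$ systems of \cite{BCS1,BCS2} we refer to \cite{SX,Bu,SWX} and to the recent work \cite{ST}. For \eqref{WTB} itself, Li, Saut and Xu \cite{LSX} pointed out that even local well-posedness was open, and we know of no later result.

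\subsection{The modified systems}
Following \cite{BCL}, the authors of \cite{LSX} replace $\z$ by $\z-\frac\e4\z^2$ and drop terms of order $\e^2$. The systems they obtain, as well as \eqref{WTB}, have the form
\begin{equation}\label{family}
\left\{\begin{aligned}
&Bv_t+A\z_x+\e\bigl(vv_x+\kappa ww_x+(1-\kappa)\gamma wv_y+\theta\z\z_x\bigr)=0,\\
&Ew_t+\gamma F\z_y+\e\bigl((1-\kappa)vw_x+\kappa\gamma vv_y+\gamma ww_y+\theta\gamma\z\z_y\bigr)=0,\\
&D\z_t+Cv_x+\gamma Gw_y+\e\bigl(v\z_x+\gamma w\z_y+(1-\theta)\z(v_x+\gamma w_y)\bigr)=0 .
\end{aligned}\right.
\end{equation}
The original system is $(\kappa,\theta)=(\frac12,0)$. The change of variable gives $(\kappa,\theta)=(\frac12,\frac12)$. Rewriting the result by means of the curl-free condition $\gamma v_y=w_x$ gives $(\kappa,\theta)=(0,\frac12)$.

The main theorem of \cite{LSX} gives existence on the time scale $1/\e$ for the last system, with $\gamma=1$ and curl-free data, for two choices of the parameters:
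\[
\text{case 1: } a=f=g=0,\ b=d=e=-c=\tfrac13;\qquad
\text{case 2: } a=f=g=-\tfrac16,\ b=d=e=-c=\tfrac12 .
\]
It is remarked there that the method extends to $b=e\ge0$, $a=f=g\le0$, $c\le 0$, $d\ge0$. Case 2 satisfies \eqref{generic}. Case 1 belongs to the boundary family
\begin{equation}\label{boundary}
a=f=g=0,\qquad d=e=\tfrac13,\qquad b=-c>0,\qquad (\kappa,\theta)=(0,\tfrac12),
\end{equation}
which we also treat.

\subsection{Main results}
Let $U=(v,w,\z)^\top$ and $J=1-\e\p_x^2$. Put $\Lambda=J^{1/2}\mathrm{Id}$ under \eqref{generic} and $\Lambda=\diag(J^{1/2},1,1)$ under \eqref{boundary}. The space $X^s$ is defined by the norm $\|U\|_{X^s}=\|\Lambda U\|_{H^s(\R^2)}$.

\begin{definition}\label{def LT}
System \eqref{family} is \emph{well-posed on the long time scale in $X^s$} if there is a constant $C_0$, and for each $R\ge1$ there are $\e_0,T>0$, such that the following holds for all $\e\in(0,\e_0]$, $\gamma\in(0,1]$ and $\|U_0\|_{X^s}\le R$.
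\begin{enumerate}
\item There is a unique solution $U\in C([0,T/\e];X^s)$ with $U(0)=U_0$. It depends continuously on $U_0$, and $\|U(t)\|_{X^s}\le C_0\|U_0\|_{X^s}$.
\item If $\widetilde U\in C([0,T/\e];X^s)$ has norm at most $C_0R$ and solves \eqref{family} with a right-hand side $\cR$, then
\[
\|U(t)-\widetilde U(t)\|_{X^0}\le C_0\Bigl(\|U_0-\widetilde U(0)\|_{X^0}+\int_0^t\|\cR\|_{L^2}\Bigr).
\]
\end{enumerate}
\end{definition}

By (2), a residual $O(\e^2)$ produces an error $O(\e^2t)$.

\begin{theorem}[The modified systems]\label{thm modified}
Assume either \eqref{generic} with $\theta=\frac12$ and $\kappa\in\{0,\frac12\}$, or \eqref{boundary}. Then \eqref{family} is well-posed on the long time scale in $X^s$ for every $s>3$.
\end{theorem}

\begin{theorem}[The original system]\label{thm original}
Assume \eqref{generic} and set
\[
\Delta=\frac1d+\frac1e+\frac1f+\frac1g .
\]
\begin{enumerate}
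\item {\bf (Long time existence)} If $\Delta<0$, then \eqref{WTB} is well-posed on the long time scale in $X^s$ for every $s\ge30$. If $d=e$, which implies $\Delta<0$, this holds for every $s>3$.
\item {\bf (Nonexistence)} Let $\Delta\ge0$, let $\e,\gamma\in(0,1]$, and let $s\ge6$ be an integer. There are compactly supported data with $\gamma\p_yv_0=\p_xw_0$, arbitrarily small in $H^{2s-5}(\R^2)$, for which \eqref{WTB} has no solution in $C([0,T];H^s(\R^2))$ for any $T>0$.
\end{enumerate}
In particular, for $s\ge30$, system \eqref{WTB} is well-posed on the long time scale in $X^s$ if and only if $\Delta<0$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm modified} covers almost every linearly well-posed choice of parameters, and it applies to all the data of the main theorem of \cite{LSX}. It removes the curl-free condition in both cases treated there, and in case 2 it needs one derivative less. In case 1 we propagate a weaker norm than \cite{LSX}.
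\item The results are uniform in $\gamma$, and so include the physical value $\gamma=\sqrt\e$. Passing from $\gamma=\sqrt\e$ to $\gamma=1$ by a dilation in $y$ multiplies $L^2$ norms by $\e^{-1/4}$. For $\gamma=\sqrt\e$ and data of size one, the estimates of \cite{LSX} therefore give a time of order $\e^{-3/4}$.
\item Both signs of $\Delta$ occur in the class considered in \cite{LSX}. For $a=f=g=-\frac16$, $c=-\frac12$, $b=e=1-d$ and $0<d<1$, we have $\Delta<0$ exactly when $d(1-d)>\frac1{12}$. For the other values of $d$ the original system is ill-posed, while the formally equivalent modified systems are well-posed.
\end{enumerate}
\end{remark}

\subsection{Main ideas of the proofs}\mbox{}

$\bullet$ {\bf The difficulty.} The coefficient of $\p_y$ in \eqref{family} is an operator $\cH_2$ in the variable $x$. If one symmetrizes only its symbol, the commutators gain derivatives in $x$ but still lose one in $y$. We therefore look for an operator $S$ such that $S\cH_2$ is \emph{exactly} symmetric.

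$\bullet$ {\bf The steps.}

{\it 1). From $S$ to the time $1/\e$.} We rescale to $\e=\gamma=1$. At frequencies $|\eta|\lesssim1+\xi^2$ a symmetrizer of the symbol is enough. At the other frequencies we pass to a good unknown which solves the transverse equation up to a harmless term, and we use $S$. Good unknowns go back to Alinhac \cite{Alin}, and different ones are the main tool of \cite{LSX}.

{\it 2). Explicit symmetrizers.} If $\theta=\frac12$ or $d=e$, then $S$ is given by an algebraic formula.

{\it 3). The case $\Delta<0$.} The transverse speed $(FG/DE)^{1/2}$ is then monotone in $\xi^2$. The eigenvalue problem for $\cH_2$ behaves like a real second order differential equation, which becomes self-adjoint after multiplication by an integrating factor. We construct such a factor from a Lagrange identity, and we integrate over the spectral parameter with the formula of Helffer and Sj\"ostrand \cite{HS}.

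{\it 4). The case $\Delta\ge0$.} Bound states of $\cH_2$ can now have oscillating tails. A suitable double well then has a double eigenvalue, which a small velocity splits into a non-real pair. We deduce nonexistence with asymptotic solutions of the adjoint equation, in the tradition of Lax \cite{Lax}. The form of Theorem \ref{thm original}(2), with nearly $2s$ derivatives on the data, is modelled on a theorem of M\'etivier \cite{Me} for non-hyperbolic first order differential systems.

\section{Preliminary}
\subsection{Definitions and notations}
We identify Fourier multipliers with their symbols, which are functions of $k=(\xi,\eta)$, and write $\langle k\rangle=(1+|k|^2)^{1/2}$. A symbol $m(\xi)$ has \emph{order $r$} if $|m|+\langle\xi\rangle|m'|\lesssim\langle\xi\rangle^r$. We denote by $(\cdot|\cdot)$ the $L^2$ inner product and by $Q^*$ the adjoint. The bilinear pairing is $\langle\cdot,\cdot\rangle$, the transpose is $Q^\top$, and $Q$ is \emph{symmetric} if $Q^\top=Q$. The $e_j$ are the standard basis vectors, and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

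The change of variables
\begin{equation}\label{scaling}
u(t,x,y)=\e U(\sqrt\e\,t,\sqrt\e\,x,\sqrt\e\,\gamma y)
\end{equation}
reduces \eqref{family} to the case $\e=\gamma=1$. \emph{From now on $\e=\gamma=1$, except in Subsection \ref{sec continuity}.} With $u=(u_1,u_2,u_3)=(v,w,\z)$ and $M=\diag(B,E,D)$, the system reads
\begin{equation}\label{system}
Mu_t+(L_1+N_1(u))u_x+(L_2+N_2(u))u_y=0,
\end{equation}
where the $N_j$ are linear in $u$ and
\[
L_1+N_1=\begin{pmatrix}v&\kappa w&A+\theta\z\\0&(1-\kappa)v&0\\C+(1-\theta)\z&0&v\end{pmatrix},\qquad
L_2+N_2=\begin{pmatrix}(1-\kappa)w&0&0\\ \kappa v&w&F+\theta\z\\0&G+(1-\theta)\z&w\end{pmatrix}.
\]
We set
\[
\cH_j(u)=\Lambda M^{-1}(L_j+N_j(u))\Lambda^{-1},\qquad \cH=\cH_1\p_x+\cH_2\p_y .
\]
Let $h_j(u,\xi)$ be the symbol of $\cH_j(u)$ for constant $u$, and let $h=\xi h_1+\eta h_2$.

An \emph{affine symbol} is a matrix $p=p^0(k)+\sum_ju_jp^j(k)$. A smooth function of $u$ defines an affine symbol through its first order Taylor polynomial at $u=0$. In particular, products of affine symbols are taken modulo terms quadratic in $u$. Given a real function $u(x,y)$, we put
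\[
\Op(p)\phi=p^0\phi+\sum_ju_j\,(p^j\phi).
\]
We write $p\in\cB$ if $p^0$ and the $p^j$ are bounded and Lipschitz. With $\varrho=\eta/J$, we write $p\in\cB_*$ if both $p$ and $\varrho p$ belong to $\cB$.

\subsection{Technical lemmas}
In this subsection and in Section \ref{sec energy} we assume \eqref{generic} or \eqref{boundary}. Suppose that
\[
\bigl\||k|\langle k\rangle\widehat u\bigr\|_{L^1}+\|u\|_{L^\infty}^2\lesssim\delta\le1 .
\]
We write $Q\equiv Q'$ if $Q-Q'$ has norm $O(\delta)$ on $L^2(\R^2)$.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item If $p(k)$ is Lipschitz, then $[p,u_j]\equiv0$. If $m_1(\xi)$ and $m_2(\xi)$ have orders $r$ and $-r$ with $|r|\le2$, then $m_1u_jm_2\equiv u_jm_1m_2$.
\item Let $p,q$ be affine symbols with $p^0,q^0$ Lipschitz and with $p^j,q^j$ bounded and Lipschitz for $j\ge1$. Then $\Op(p)\Op(q)\equiv\Op(pq)$ and $\Op(p)^*\equiv\Op(p^*)$.
\end{enumerate}
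\end{lemma}

\begin{proof}
By Young's inequality, an operator with Fourier kernel $q(k,k')\widehat u_j(k-k')$ has norm $O(\delta)$ as soon as $|q|\lesssim|k-k'|\langle k-k'\rangle$. This applies to $q=p(k)-p(k')$. It also applies to $q=(m_1(\xi)-m_1(\xi'))m_2(\xi')$: use the mean value theorem if $|\xi-\xi'|\le\frac12\langle\xi'\rangle$, and $\langle\xi\rangle^r\langle\xi'\rangle^{-r}\lesssim\langle\xi-\xi'\rangle^2$ otherwise. Part (2) follows from
\[
\Op(p)\Op(q)-\Op(pq)=\sum_j[p^0,u_j]q^j+\sum_{i,j}u_ip^iu_jq^j,\qquad
\Op(p)^*-\Op(p^*)=\sum_j[(p^j)^*,u_j].\qedhere
\]
\end{proof}

\begin{lemma}\label{calculus y}
The symbol $\xi h_1$ satisfies the assumptions of Lemma \ref{calculus}(2), and $\cH_1\p_x\equiv i\Op(\xi h_1)$. If $p\in\cB_*$, then
\[
\Op(p)\cH_2\p_y\equiv i\Op(\eta ph_2),\qquad \cH_2\p_y\Op(p)\equiv i\Op(\eta h_2p),
\]
and the same holds with $\cH_2^*,h_2^*$ in place of $\cH_2,h_2$.
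\end{lemma}

\begin{proof}
The first assertions hold because $h_1^0$ and $\Lambda^{-1}$ have order $0$ and $\Lambda M^{-1}$ has order $-1$.

Let $h_\infty=\lim_{\xi\to\infty}h_2^0(\xi)$, $Q=\cH_2-h_\infty$ and $q=J(h_2-h_\infty)$. The coefficients of $q$ have order $0$. The part of $Q$ depending on $u$ has entries $m_1u_jm_2$ with orders $(-1,-1)$ or $(-2,0)$; under \eqref{boundary} this uses $\kappa=0$. Lemma \ref{calculus} gives
\[
JQ\equiv QJ\equiv\Op(q),\qquad [\p_y,Q]\equiv0,\qquad J^{-1}\Op(p)\p_y\equiv i\Op(\varrho p).
\]
Hence
\begin{align*}
\Op(p)Q\p_y&\equiv i\Op(\varrho p)\,JQ\equiv i\Op(\varrho pq),\\
Q\p_y\Op(p)&\equiv QJ\,J^{-1}\Op(p)\p_y\equiv i\Op(\varrho qp).
\end{align*}
For the constant matrix $h_\infty$ the claim only uses $[\p_y,u_j]\equiv0$. The properties of $Q$ that we used are preserved by taking adjoints.
\end{proof}

\section{Long time existence from a transverse symmetrizer}\label{sec energy}

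In the next definition $u$ depends on $x$ only, and $\cH_2(u)$ is a bounded operator on $L^2(\R)^3$.

\begin{definition}\label{def S}
Let $\cZ$ be $L^\infty(\R;\R^3)$ or $H^N(\R;\R^3)$ with $N\ge1$. A \emph{transverse symmetrizer} on $\cZ$ is a $C^2$ map $S$, with bounded derivatives, from a ball about $0$ in $\cZ$ to the bounded self-adjoint operators on $L^2(\R)^3$, such that:
\begin{enumerate}
\item[(S1)] $S(u)\cH_2(u)$ is self-adjoint;
\item[(S2)] $S(0)$ is a uniformly positive multiplier of order $0$, and $S'(0)u$ is a finite sum, or an integral against a finite measure, of operators $m_1u_jm_2$ with $m_1,m_2$ uniformly of order $0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop energy}
If there is a transverse symmetrizer on $L^\infty$, then \eqref{family} is well-posed on the long time scale in $X^s$ for $s>3$. If there is one on $H^N$, the same holds for $s\ge N+3$.
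\end{proposition}

The rest of this section proves the proposition.

\subsection{Symmetrization of the symbol and the good unknown}
Consider the affine symbol
\[
\mathsf s=\begin{pmatrix}
B\frac{C+(1-\theta)\z}{A+\theta\z}&0&\frac{\kappa Dv}{F}\\[2pt]
0&E\frac{G+(1-\theta)\z}{F+\theta\z}&\frac{\kappa Dw}{A}\\[2pt]
\frac{\kappa Dv}{F}&\frac{\kappa Dw}{A}&D
\end{pmatrix}.
\]
Modulo quadratic terms, $\mathsf sM^{-1}\bigl(\xi(L_1+N_1)+\eta(L_2+N_2)\bigr)$ is symmetric. Indeed, its entries $(1,2)$, $(1,3)$, $(2,3)$ and the transposed entries are respectively
\[
\kappa\bigl(\tfrac CAw\xi+\tfrac GFv\eta\bigr),\qquad (C+(1-\theta)\z)\xi,\qquad (G+(1-\theta)\z)\eta .
\]
Put $\fs_*=\Lambda^{-1}\mathsf s\Lambda^{-1}$ under \eqref{generic}, and $\fs_*=D^{-1}\Lambda^{-1}\mathsf s\Lambda^{-1}$ under \eqref{boundary}. The coefficients of $\fs_*$ have order $0$, the matrix $\fs_*^0$ is uniformly positive, and
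\begin{equation}\label{s star}
\fs_*h=h^*\fs_* .
\end{equation}
We use $\fs_*$ where $\varrho$ is bounded. Elsewhere we use the good unknown $\Op(P)\phi$, with $P$ given by the next lemma.

\begin{lemma}\label{good unknown}
There are a cutoff $\chi\in C_c^\infty(\R;[0,1])$ and affine symbols $P$ and $\fr$ such that $P-\mathrm{Id}\in\cB_*$, $\fr\in\cB$,
\begin{equation}\label{conjugation}
Ph=(\eta h_2+\fr)P,\qquad (P^0)^*P^0\ge\tfrac14(1-\chi(\varrho))^2 .
\end{equation}
For each $k$, the symbol $\fr$ is a polynomial in $h_2$ with real coefficients depending smoothly on $u$.
\end{lemma}

\begin{proof}
Let $\lambda_0(\xi)=(FG/DE)^{1/2}$, and write $h=\eta\lambda_0(W+Z)$ with
\[
W=\frac{h_2}{\lambda_0},\qquad Z=\frac{Z_0}{\varrho},\qquad Z_0=\frac{\xi h_1}{J\lambda_0}.
\]
Under \eqref{generic}, $\lambda_0\sim1$ and $h_1,h_2$ have order $0$. Under \eqref{boundary}, $\lambda_0=D^{-1}$, $h_1$ has order $-1$ and $h_2$ has order $-2$. In both cases the coefficients of $W$, $Z_0$ and $(J\lambda_0)^{1/2}Z_0$ have order $0$.

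At $u=0$ the eigenvalues of $W$ are $0,\pm1$. So if $u$ is small and $|\varrho|\ge\varrho_0$ with $\varrho_0$ large, then $W$ and $W+Z$ have simple real eigenvalues $\mu_i$. These and the spectral projections $\Pi_i$ are smooth functions of the matrix. Set
\[
\Phi=\sum_i\Pi_i(W)\Pi_i(W+Z),\qquad \fr_1=\eta\lambda_0\sum_i\bigl(\mu_i(W+Z)-\mu_i(W)\bigr)\Pi_i(W).
\]
Then $\Phi h=(\eta h_2+\fr_1)\Phi$, and $|\Phi-\mathrm{Id}|\le\frac12$ for $\varrho_0$ large.

Since $|\nabla\varrho|\lesssim\langle\varrho\rangle$, a smooth function of $1/\varrho$ and of symbols of order $0$ is bounded with bounded gradient on $|\varrho|\ge\varrho_0$. The coefficients of $\varrho(\Phi-\mathrm{Id})$ are of this kind, because $\Phi=\mathrm{Id}$ when $Z=0$. Next, Taylor's formula gives
\[
\eta\lambda_0\bigl(\mu_i(W+Z)-\mu_i(W)\bigr)=\tr\bigl(\Pi_i(W)\xi h_1\bigr)+\varrho^{-1}J\lambda_0\,q_i(W,Z)[Z_0,Z_0],
\]
where $q_i$ is a quadratic form depending smoothly on $(W,Z)$. The last term is again of this kind. The coefficients of the trace have order $0$. This is clear under \eqref{boundary}. Under \eqref{generic} the trace vanishes at $u=0$, where $\Pi_i(W)$ is block diagonal and $h_1$ is block off-diagonal for the splitting into $v$ and $(w,\z)$. Its derivatives in $u$ have order $-1$, since those of $W$ and $h_1$ have order $-2$.

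It remains to take $\chi$ equal to $1$ on $[-2\varrho_0,2\varrho_0]$ and supported in $[-3\varrho_0,3\varrho_0]$, and to put $P=(1-\chi(\varrho))\Phi$ and $\fr=(1-\chi(2\varrho))\fr_1$.
\end{proof}

\subsection{The a priori energy estimate}

\begin{lemma}\label{linear estimate}
Let $S$ be a transverse symmetrizer on $\cZ$. Suppose that at each time
\begin{equation}\label{ansatz}
\bigl\||k|\langle k\rangle\widehat u\bigr\|_{L^1}+\|u_t\|_{L^\infty}+\sup_y\|(u,u_t,u_y)(t,\cdot,y)\|_{\cZ}^2\le\delta,
\end{equation}
with $\delta$ small enough. If $0\le\nu\le1$ and $\phi\in C_tH^2$ solves $\phi_t+\cH\phi-\nu\phi_{yy}=\mathfrak f$, then
\[
\|\phi(t)\|_{L^2}\le C_1\exp(C_1\delta t)\Bigl(\|\phi(0)\|_{L^2}+\int_0^t\|\mathfrak f\|_{L^2}\Bigr),
\]
where $C_1$ depends only on $S$ and on the parameters.
\end{lemma}

\begin{proof}
{\bf Step 1. The energy.} Let $S$ act on $L^2(\R^2)$ as $S(u(t,\cdot,y))$ for each $y$. Let $\fs$ be the affine symbol obtained from $S(0)+S'(0)u$ by replacing each $m_1u_jm_2$ with $u_jm_1m_2$. By Taylor's formula, (S2) and \eqref{ansatz},
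\begin{equation}\label{S expansion}
S\equiv\Op(\fs),\qquad [\p_t,S]\equiv[\p_y,S]\equiv0 .
\end{equation}
The affine symbols $\fs$ and $\fs h_2$ are Hermitian. To see this, expand the identities $S=S^*$ and (S1) to first order at $u=0$. The Fourier kernels of the linear terms are $\widehat u_j(\xi-\xi')$ times continuous functions, which we evaluate at $\xi=\xi'$. As $\fr$ is a real polynomial in $h_2$, the symbol $\fs\fr$ is Hermitian too.

With $p=\chi(\varrho)\fs_*\in\cB_*$, define
\[
\mathbb S=\tfrac12\bigl(\Op(p)+\Op(p)^*\bigr)+\Op(P)^*S\Op(P).
\]
At $u=0$ this is a uniformly positive multiplier, by \eqref{conjugation}. Hence $(\mathbb S\phi|\phi)\sim\|\phi\|_{L^2}^2$ for small $\delta$. Also $[\p_t,\mathbb S]\equiv[\p_y,\mathbb S]\equiv0$.

{\bf Step 2. We show that $\mathbb S\cH+\cH^*\mathbb S\equiv0$.} Lemmas \ref{calculus} and \ref{calculus y} and \eqref{s star} give
\[
\Op(p)\cH+\cH^*\Op(p)\equiv i\Op(ph-h^*p)=0,
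\]
and the adjoint relation treats $\Op(p)^*$. The same lemmas, applied to $P-\mathrm{Id}\in\cB_*$, give
\[
\Op(P)\cH-\bigl(\cH_2\p_y+i\Op(\fr)\bigr)\Op(P)\equiv i\Op\bigl(Ph-(\eta h_2+\fr)P\bigr)=0 .
\]
So it is enough to consider the sum of $S(\cH_2\p_y+i\Op(\fr))$ and its adjoint. By (S1) and \eqref{S expansion}, this sum is
\[
-[\p_y,S\cH_2]+iS\Op(\fr)-i\Op(\fr)^*S\equiv i\Op(\fs\fr-\fr^*\fs)=0 .
\]

{\bf Step 3. Conclusion.} An integration by parts gives
\[
\nu\re(\mathbb S\phi_{yy}|\phi)=-\nu(\mathbb S\phi_y|\phi_y)+O(\nu\delta\|\phi_y\|_{L^2}\|\phi\|_{L^2})\lesssim\delta^2\|\phi\|_{L^2}^2 .
\]
Thus $\frac{d}{dt}(\mathbb S\phi|\phi)\lesssim\delta\|\phi\|_{L^2}^2+\|\mathfrak f\|_{L^2}\|\phi\|_{L^2}$, and Gronwall's lemma applies.
\end{proof}

\subsection{The continuity argument}\label{sec continuity}
We return to the variables of \eqref{family} and finish the proof of Proposition \ref{prop energy}.

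{\bf Step 1. Regularization.} Let $U_0\in H^\infty$ and $0<\nu\le1$. Add $\nu\sqrt\e\,\gamma^2MU_{yy}$ to the right-hand side of \eqref{family}. By \eqref{s star} at $u=0$, the linear flow is bounded on $X^s$, and it now gains one $y$-derivative at the cost $t^{-1/2}$. The quadratic terms belong to $H^{s-1}$, the operator $\Lambda M^{-1}$ gains one $x$-derivative, and $\langle k\rangle\le\langle\xi\rangle\langle\eta\rangle$. Duhamel's formula and the tame product estimate therefore give a smooth solution, which persists as long as its $X^s$ norm is bounded.

{\bf Step 2. Uniform bounds.} Let $C_0=2C_1$ and make the ansatz $\|U(t)\|_{X^s}\le2C_0R$. If $\e R\le1$, the equation gives $\|U_t\|_{H^{s-2}}\lesssim R$. For $u$ defined by \eqref{scaling} and $s>3$, we get
\[
\bigl\||k|\langle k\rangle\widehat u\bigr\|_{L^1}+\|u_t\|_{L^\infty}\lesssim\e^{3/2}R,\qquad \|(u,u_t,u_y)\|_{L^\infty}\lesssim\e R .
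\]
If $s\ge N+3$, we also have $\sup_y\|(u,u_t,u_y)\|_{H^N(\R)}\lesssim\e^{3/4}R$. So \eqref{ansatz} holds with $\delta\lesssim\e^{3/2}R^2$, uniformly in $\gamma$ and $\nu$.

We apply Lemma \ref{linear estimate}, undo the scaling, and use that $\Lambda M^{-1}$ is bounded, with a bound that we include in $C_1$. For $\e\le\e_0(R)$, every solution of
\[
MV_t+(L_1+\e N_1(U))V_x+\gamma(L_2+\e N_2(U))V_y-\nu\sqrt\e\,\gamma^2MV_{yy}=\cR
\]
then satisfies
\begin{equation}\label{V estimate}
\|V(t)\|_{X^0}\le C_1\exp(C_R\e t)\Bigl(\|V(0)\|_{X^0}+\int_0^t\|\cR\|_{L^2}\Bigr).
\end{equation}
Take $V=\langle k\rangle^rU$ with $r\in\{s,s+1\}$. The Kato--Ponce estimate \cite{KP},
\[
\|[\langle k\rangle^r,\varphi]\psi\|_{L^2}\lesssim\|\nabla\varphi\|_{L^\infty}\|\psi\|_{H^{r-1}}+\|\varphi\|_{H^r}\|\psi\|_{L^\infty},
\]
gives $\|\cR\|_{L^2}\lesssim\e R\|U\|_{X^r}$. If $T=T(R)$ is small, we obtain
\begin{equation}\label{tame}
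\|U(t)\|_{X^r}\le C_0\|U_0\|_{X^r},\qquad t\le T/\e,\quad r\in\{s,s+1\}.
\end{equation}
This improves the ansatz, so $U$ exists on $[0,T/\e]$.

{\bf Step 3. Passage to the limit.} A difference $V=U-\widetilde U$ solves the linear equation above, with a source bounded in $L^2$ by the residual of $\widetilde U$ plus $O(\e\|\nabla\widetilde U\|_{L^\infty}\|V\|_{L^2})$. Thus \eqref{V estimate}, which also holds for $\nu=0$, gives uniqueness and Definition \ref{def LT}(2). It also shows that the regularized solutions are Cauchy in $C_tX^0$ as $\nu\to0$. By \eqref{tame} they converge in $C_tX^s$ to a solution satisfying \eqref{tame}.

For general data we use the approximation of Bona and Smith \cite{BS}. Let $U^j$ be the solution with datum $\mathbf 1_{|k|\le2^j}U_0$. Uniformly in time,
\[
\|U^{j+1}-U^j\|_{X^0}\lesssim2^{-js}c_j,\qquad \|U^{j+1}-U^j\|_{X^{s+1}}\lesssim2^jc_j,
\]
where $(c_j)\in\ell^2$ has uniformly small tails when $U_0$ ranges over a compact subset of $X^s$. The $i$-th dyadic block of $U^{j+1}-U^j$ is then $O(2^{-|i-j|}c_j)$ in $X^s$. So $U^j$ converges in $C_tX^s$, uniformly on compact sets of data. Each map $U_0\mapsto U^j$ is continuous by interpolation, and therefore so is the limit. Proposition \ref{prop energy} is proved.\qed

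\section{Proof of Theorem \ref{thm modified}}\label{sec explicit}

\subsection{Reduction to the unknowns $(w,\z)$}
Set
\[
M_0=\begin{pmatrix}E&0\\0&D\end{pmatrix},\qquad
K=\begin{pmatrix}G+(1-\theta)\z&w\\w&F+\theta\z\end{pmatrix},\qquad
\cL=M_0^{-1}\sigma K .
\]
Then
\[
M^{-1}(L_2+N_2)=\begin{pmatrix}\cL_1&0\\ \cL_2&\cL\end{pmatrix},\qquad
\cL_1=(1-\kappa)B^{-1}w,\qquad \cL_2=\begin{pmatrix}\kappa E^{-1}v\\0\end{pmatrix}.
\]
Under \eqref{generic}, we call $\mathsf S(u):H^1(\R)^2\to H^{-1}(\R)^2$ a \emph{block symmetrizer} if $J^{-1/2}\mathsf SJ^{-1/2}$ satisfies Definition \ref{def S} with $J^{1/2}\cL J^{-1/2}$ in place of $\cH_2$. For real $\mathsf S$, condition (S1) says that $\mathsf S\cL$ is symmetric.

\begin{lemma}\label{block}
Under \eqref{generic}, a block symmetrizer on $\cZ$ yields a transverse symmetrizer on $\cZ$.
\end{lemma}

\begin{proof}
For $u$ small in $L^\infty$, the operator $\cL$ is invertible on $H^1(\R)^2$ and $\cL_1$ is small on $H^1(\R)$. The series $Y=\sum_{n\ge0}\cL^{-n-1}\cL_2\cL_1^n$ is analytic in $u$ and solves $\cL Y-Y\cL_1=\cL_2$. So $\mathsf P=\left(\begin{smallmatrix}1&0\\Y&\mathrm{Id}\end{smallmatrix}\right)$ satisfies $\mathsf PM^{-1}(L_2+N_2)=\diag(\cL_1,\cL)\mathsf P$. Since $B\cL_1$ is symmetric,
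\[
S=J^{-1/2}\,\mathsf P^*\diag(B,\mathsf S)\,\mathsf P\,J^{-1/2}
\]
satisfies (S1). It satisfies (S2) because $Y=\cL(0)^{-1}\cL_2+O(\|u\|_{L^\infty}^2)$.
\end{proof}

\subsection{Explicit symmetrizers}
Assume \eqref{generic}. For $u$ small in $L^\infty$, both $M_0$ and $K$ are positive symmetric isomorphisms from $H^1$ to $H^{-1}$.

If $d=e$, then $M_0$ commutes with $\sigma$. We take $\mathsf S=K$, so that $\mathsf S\cL=KM_0^{-1}\sigma K$ is symmetric. This works for every $\theta$.

Let $d\ne e$ and $\theta=\frac12$, and put $r=(g-f)/(e-d)$. Then $G+rE=F+rD$, which means that
\begin{equation}\label{commute}
\sigma(K+rM_0)=(K+rM_0)\sigma .
\end{equation}
If $r\ge0$, we take
\[
\mathsf S=(M_0^{-1}+rK^{-1})^{-1}=K(K+rM_0)^{-1}M_0,\qquad \mathsf S\cL=K(K+rM_0)^{-1}\sigma K .
\]
If $r<0$, we take
\[
\mathsf S=K\sigma M_0^{-1}\sigma K-rK,\qquad \mathsf S\cL=\cL^\top(\sigma K-rM_0\sigma)\cL .
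\]
In both cases $\mathsf S\cL$ is symmetric by \eqref{commute}.

Each of these three operators $\mathsf S$ is symmetric, coercive on $H^1$ and analytic in $u\in L^\infty$, and (S2) follows by differentiating the formula. So each is a block symmetrizer on $L^\infty$.

Under \eqref{boundary} we have $\cL_2=0$ and $d=e$, and $K$ is multiplication by a matrix close to the identity. Then $S=\diag(BJ^{-1},K)$ is a transverse symmetrizer on $L^\infty$.

Lemma \ref{block} and Proposition \ref{prop energy} now give Theorem \ref{thm modified}, and also the case $d=e$ of Theorem \ref{thm original}(1). In that case $\Delta<0$: by \eqref{constraint}, $|f|+|g|<d+e$, and so
\begin{equation}\label{d=e}
d=e\quad\Longrightarrow\quad \frac1d+\frac1e=\frac4{d+e}<\frac4{|f|+|g|}\le\frac1{|f|}+\frac1{|g|}.
\end{equation}

\section{Proof of Theorem \ref{thm original} for the case $\Delta<0$}

From now on \eqref{generic} holds and $(\kappa,\theta)=(\frac12,0)$. By Lemma \ref{block} and Proposition \ref{prop energy}, it suffices to construct a block symmetrizer on $H^N(\R)$ with $N=27$.

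\subsection{Reduction to a scalar operator}
Regard $D,E,F,G$ as polynomials in $z=\xi^2$, and put $\beta=FG/DE$. A direct computation using \eqref{constraint} gives
\begin{equation}\label{bezout}
\beta(z')-\beta(z)=\frac{(z-z')\,Q(z,z')}{(DE)(z)\,(DE)(z')},\qquad
Q(z,z')=\tfrac23+(de-fg)(z+z')-defg\,\Delta\,zz' .
\end{equation}
If $\Delta\le0$, then $fg\le de\,|f+g|/(d+e)<de$. So for $\Delta<0$ all the coefficients of $Q$ are positive.

We use the spectral parameter $\tau=1/(1+z')\in[0,1]$. Fix a sign and let $\lambda(\tau)=\pm\beta(z')^{1/2}$. This function is analytic and nonzero on $[0,1]$. By \eqref{bezout},
\[
\det\bigl(\lambda(\tau)M_0-\sigma K(0)\bigr)=\lambda^2DE-FG=\mu_0\,l_1l_2,\qquad l_1=\tau z+\tau-1,\quad l_2=z+\mu,
\]
where $\mu_0(\tau)$ and $\mu(\tau)$ are analytic and positive on $[0,1]$. Fix $\tau_*>1$ so close to $1$ that all this remains true on $I=[0,\tau_*]$, and that $1-\tau+\tau\mu>0$ there.

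The last inequality says that $l_1,l_2$ form a basis of the affine functions of $z$. Write $\lambda M_0-\sigma K(0)=l_1P_1+l_2P_2$. Comparing determinants, we find $\det P_1=\det P_2=0$ and $\det(P_1+P_2)\neq0$. Thus $(P_1+P_2)^{-1}P_1$ is a rank one projection depending analytically on $\tau\in I$. Diagonalizing it, we obtain invertible real analytic matrices $Y_1(\tau),Y_2(\tau)$ with $Y_1(\lambda M_0-\sigma K(0))Y_2=\diag(l_1,l_2)$. Therefore
\[
Y_1\bigl(\lambda M_0-\sigma K(u)\bigr)Y_2=\begin{pmatrix}-\tau\p_x^2-q_1&V_1\\V_2&-\p_x^2+q_2\end{pmatrix},
\]
where $q_1-(1-\tau)$, $q_2-\mu$, $V_1$ and $V_2$ are linear combinations of $w$ and $\z$. All coefficients extend holomorphically to a neighborhood of the closure of a thin open rectangle $\Omega\supset I$, on which $\re\mu>0$.

For small $u$, set $\cG=(-\p_x^2+q_2)^{-1}$ and
\[
\cK=-\tau\p_x^2-q_1-V_1\cG V_2,\qquad \cE\psi=Y_2\begin{pmatrix}\psi\\-\cG V_2\psi\end{pmatrix}.
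\]
The operators $\cK:H^1\to H^{-1}$ and $\cE:H^1\to(H^1)^2$ are holomorphic in $\tau$, and
\begin{equation}\label{intertwine}
(\lambda-\cL)\,\cE=M_0^{-1}Y_1^{-1}e_1\,\cK .
\end{equation}

\subsection{An integrating factor}

\begin{lemma}\label{factor}
For $\tau\in I$ and $u$ in a small ball of $H^N$, there is a real bounded operator $\Gamma(\tau,u)$ on $H^1(\R)$ such that
\[
\Gamma^\top\cK=\cK^\top\Gamma,\qquad \Gamma=1+O(\|u\|_{H^N}^2).
\]
It is of class $C^7$ in $(\tau,u)$, with bounded derivatives.
\end{lemma}

\begin{proof}
{\bf Step 1. A Lagrange identity.} For $\psi\in H^2$ put $\varphi=-\cG V_2\psi$ and $\vec\varphi=(\varphi,\varphi')^\top$, where $'=\p_x$. Then
\[
\tau\psi''=-q_1\psi+V_1\varphi-\cK\psi,\qquad
\vec\varphi\,'=\Theta\vec\varphi+V_2\psi\,e_2,\qquad \Theta=\begin{pmatrix}0&1\\q_2&0\end{pmatrix}.
\]
Take a second function $\tilde\psi$. If $X,Y$ are expressions linear in $\psi$, write $X\wedge Y=X\tilde Y-\tilde XY$, where the tilde means that $\psi$ is replaced by $\tilde\psi$. For a row vector $\alpha=(\alpha_1,\alpha_2)$ let $\cD\alpha=\alpha'+\alpha\Theta$. Given functions $\rho_1,\rho_2$, consider
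\[
\mathcal W=\tau\rho_1\,\psi\wedge\psi'+\tau\,\psi'\wedge\alpha\vec\varphi-\tau\,\psi\wedge(\cD\alpha)\vec\varphi+\rho_2\,\varphi\wedge\varphi' .
\]
Differentiation gives
\begin{align*}
\mathcal W'={}&\cK\psi\wedge(\rho_1\psi-\alpha\vec\varphi)+\tau(\rho_1'-V_2\alpha_2)\,\psi\wedge\psi'+(\rho_2'+V_1\alpha_2)\,\varphi\wedge\varphi'\\
&+\psi\wedge\bigl[(\rho_1V_1-\rho_2V_2)e_1^\top-(\tau\cD^2+q_1)\alpha\bigr]\vec\varphi .
\end{align*}
We choose $\rho_1=1+\int_{-\infty}^xV_2\alpha_2$ and $\rho_2=-\int_{-\infty}^xV_1\alpha_2$, and we require
\begin{equation}\label{alpha}
\cM\alpha:=(\tau\cD^2+q_1)\alpha-\Bigl(V_1\int_{-\infty}^xV_2\alpha_2+V_2\int_{-\infty}^xV_1\alpha_2\Bigr)e_1^\top=V_1e_1^\top .
\end{equation}
Only the first term of $\mathcal W'$ remains. With
\begin{equation}\label{Gamma}
\Gamma\psi=\rho_1\psi-\alpha\vec\varphi,
\end{equation}
integration over $\R$ gives $\langle\cK\psi,\Gamma\tilde\psi\rangle=\langle\cK\tilde\psi,\Gamma\psi\rangle$. This is the required identity. It remains to solve \eqref{alpha}, which is a singular perturbation problem as $\tau\to0$.

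{\bf Step 2. A uniform estimate.} We claim that, for $u$ small and integers $0\le r\le N-2$,
\begin{equation}\label{uniform}
\|\alpha\|_{H^r}\lesssim\|\cM\alpha\|_{H^{r+1}},\qquad \alpha\in H^{r+3},
\end{equation}
uniformly in $\tau\in(0,\tau_*]$. Since $\Theta^2=q_2\mathrm{Id}$, we have
\[
(\tau\cD^2+q_1)\alpha=\cM_0\alpha+\tau\alpha\Theta',\qquad \cM_0\alpha=\tau\alpha''+2\tau\alpha'\Theta+q\alpha,
\]
where $q=q_1+\tau q_2$ is bounded below by a positive constant.

Suppose that $\cM_0\alpha=\mathsf g_0+\tau\mathsf g_1$. Multiply on the right by $\sigma(\alpha')^\top$ and integrate. The term with $\alpha''$ disappears, and $\Theta\sigma=\diag(1,q_2)$ is positive. With $L^2$ norms, this gives
\[
\tau\|\alpha'\|^2\lesssim\|q'\|_{L^\infty}\|\alpha\|^2+\|\mathsf g_0'\|\,\|\alpha\|+\|\mathsf g_1\|^2 .
\]
Multiplying by $\alpha^\top$ instead gives $\|\alpha\|^2\lesssim\tau\|\alpha'\|^2+\|\mathsf g_0\|^2+\|\mathsf g_1\|^2$. As $q'$ is small, we conclude that
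\begin{equation}\label{basic}
\|\alpha\|_{L^2}\lesssim\|\mathsf g_0\|_{H^1}+\|\mathsf g_1\|_{L^2}.
\end{equation}
For $j\le r$ we have $\cM_0\p_x^j\alpha=\p_x^j\cM\alpha+\mathsf g_0+\tau\mathsf g_1$. Here $\mathsf g_0$ consists of $[q,\p_x^j]\alpha$ and the $j$-th derivative of the integral terms in \eqref{alpha}, and $\mathsf g_1=2(\p_x^j\alpha')\Theta-\p_x^j(2\alpha'\Theta+\alpha\Theta')$. By the Leibniz rule,
\[
\|\mathsf g_0\|_{H^1}+\|\mathsf g_1\|_{L^2}\lesssim\|u\|_{H^N}\|\alpha\|_{H^r}.
\]
Applying \eqref{basic} to each $\p_x^j\alpha$ and absorbing these terms proves \eqref{uniform}.

{\bf Step 3. Existence and regularity.} For fixed $\tau>0$, \eqref{uniform} and ellipticity give $\|\alpha\|_{H^{r+3}}\le C_\tau\|\cM\alpha\|_{H^{r+1}}$. At $u=0$ the operator $\cM$ is a multiplier, whose eigenvalues $q-\tau\xi^2\pm2i\tau\sqrt\mu\,\xi$ do not vanish. By the method of continuity, $\cM:H^{r+3}\to H^{r+1}$ is invertible. So \eqref{alpha} has a real solution $\alpha\in H^{N+1}$, which is smooth in $(\tau,u)$ for $\tau>0$.

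The derivatives of $\cM$ in $(\tau,u)$ are uniformly bounded from $H^{r+3}$ to $H^{r+1}$. Differentiating \eqref{alpha} and using \eqref{uniform}, we see by induction that the derivatives of $\alpha$ of order $j\le8$ are bounded in $H^{N-2-3j}\subset H^1$, uniformly as $\tau\to0$. Hence $\Gamma$ extends to $\tau=0$ as a $C^7$ map. Finally $\alpha$, $V_2$ and the map $\psi\mapsto\vec\varphi$ are $O(\|u\|_{H^N})$, so $\Gamma-1$ is quadratically small by \eqref{Gamma}.
\end{proof}

\begin{lemma}\label{resolvent}
For $u$ small in $H^N$ and $\tau\in\Omega\setminus I$, the operator $\cK:H^1\to H^{-1}$ is invertible, and $\|\cK^{-1}\|\lesssim\dist(\tau,I)^{-1}$.
\end{lemma}

\begin{proof}
We have $\cK=\tau J-1+\mathcal V(\tau)$, where $\mathcal V$ and $\p_\tau\mathcal V$ have norm $O(\|u\|_{H^N})$ on $L^2$. Write $\tau=\tau_1+i\tau_2$. If $\tau_1>\tau_*$, then $\re(\cK\psi|\psi)\gtrsim\|\psi\|_{H^1}^2$. If $\tau_1<0$, then
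\[
(\cK\psi|\psi)=\tau\|\psi\|_{H^1}^2+\bigl(-1+O(\|u\|_{H^N})\bigr)\|\psi\|_{L^2}^2 .
\]
The two terms make an angle of at most $3\pi/4$, so $|(\cK\psi|\psi)|\gtrsim|\tau|\,\|\psi\|_{H^1}^2$. If $\tau_1\in I$, then $(\cK(\tau_1)\psi|\Gamma(\tau_1)\psi)$ is real by Lemma \ref{factor}, and so
\[
\im\bigl(\cK(\tau)\psi\,|\,\Gamma(\tau_1)\psi\bigr)=\tau_2\bigl(1+O(\|u\|_{H^N})\bigr)\|\psi\|_{H^1}^2 .
\]
In all cases $\|\cK\psi\|_{H^{-1}}\gtrsim\dist(\tau,I)\|\psi\|_{H^1}$. Invertibility follows by continuity from $u=0$.
\end{proof}

\subsection{Construction of the symmetrizer}
Extend $\Xi=(\Gamma^\top)^{-1}$ to a real neighborhood of $I$ by a $C^7$ reflection. Let $\chi\in C_c^\infty(\Omega)$ be real, even in $\tau_2$, equal to $1$ near $I$ and supported close to $I$. Put
\[
\widetilde\Xi(\tau)=\chi(\tau)\sum_{j=0}^4\frac{(i\tau_2)^j}{j!}\,\p_{\tau_1}^j\Xi(\tau_1).
\]
Near $I$, the derivative $\bar\p\widetilde\Xi$ and its first two derivatives in $u$ are $O(|\tau_2|^4)$. By Lemma \ref{resolvent}, the formula
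\[
\Sigma_\pm(u)=-\frac1\pi\int_\Omega\cE\,\cK^{-1}\,(\bar\p\widetilde\Xi)\,\cE^\top\,d\tau_1d\tau_2
\]
defines a real operator from $(H^{-1})^2$ to $(H^1)^2$, of class $C^2$ in $u$ with bounded derivatives. The sign is the one chosen in the definition of $\lambda$.

{\bf Symmetry.} Let $\mathcal C_\epsilon$ be the positively oriented curve $\dist(\tau,I)=\epsilon$. Stokes' formula and \eqref{intertwine} give
\begin{equation}\label{contour}
\cL^j\Sigma_\pm=\lim_{\epsilon\to0}\frac1{2\pi i}\oint_{\mathcal C_\epsilon}\lambda^j\,\cE\,\cK^{-1}\widetilde\Xi\,\cE^\top d\tau,\qquad j=0,1 .
\end{equation}
For $j=1$ we used that $M_0^{-1}Y_1^{-1}e_1\widetilde\Xi\,\cE^\top$ is continuous across $I$, so that its integral over $\mathcal C_\epsilon$ tends to zero.

The $C^3$ function $\mathcal N=\widetilde\Xi\,\cK^\top-\cK\,\widetilde\Xi^\top$ vanishes on $I$ by Lemma \ref{factor}, and $\bar\p\mathcal N=O(|\tau_2|^4)$ near $I$. Its derivatives of order at most two therefore vanish on $I$, and $\mathcal N=O(\epsilon^3)$ on $\mathcal C_\epsilon$. On that curve,
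\[
\cK^{-1}\widetilde\Xi-(\cK^{-1}\widetilde\Xi)^\top=\cK^{-1}\mathcal N(\cK^{-1})^\top=O(\epsilon).
\]
By \eqref{contour}, both $\Sigma_\pm$ and $\cL\Sigma_\pm$ are symmetric.

{\bf Positivity.} At $u=0$ we have $\cK=\tau J-1$, $\cE=Y_2e_1$ and $\widetilde\Xi=\chi$. The residue theorem gives $\Sigma_\pm(0)=J^{-1}r_\pm r_\pm^\top$, where $r_\pm=Y_2(1/J)e_1$ is an eigenvector of the symbol of $\cL(0)$ with eigenvalue $\pm\beta(\xi^2)^{1/2}$. The vectors $r_+$ and $r_-$ are linearly independent, and they are analytic in $1/J\in[0,1]$. So for $\Sigma=\Sigma_++\Sigma_-$, the operator $J^{1/2}\Sigma(0)J^{1/2}$ is a uniformly positive multiplier of order $0$. For small $u$ we may therefore define
\[
\mathsf S=\Sigma^{-1}.
\]
Both $\mathsf S$ and $\mathsf S\cL=\Sigma^{-1}(\cL\Sigma)\Sigma^{-1}$ are symmetric.

{\bf Condition (S2).} Since $\Gamma-1$ is quadratically small, $\p_u\widetilde\Xi=0$ at $u=0$. Hence $\Sigma_\pm'(0)u$ is the integral of $\p_u(\cE\cK^{-1}\cE^\top)|_{u=0}\,u$ against $-\bar\p\chi/\pi$. On the support of $\bar\p\chi$, the multipliers $(\tau J-1)^{-1}$ and $(\xi^2+\mu)^{-1}$ are uniformly of order $-2$. So $J^{1/2}(\Sigma'(0)u)J^{1/2}$ has the form required in (S2), and this form is preserved on passing to the inverse.

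Thus $\mathsf S$ is a block symmetrizer on $H^{27}$, and Theorem \ref{thm original}(1) is proved.\qed

\section{Proof of Theorem \ref{thm original} for the case $\Delta\ge0$}

By \eqref{scaling} we may take $\e=\gamma=1$. By \eqref{d=e} we have $d\ne e$.

\subsection{A non-real eigenvalue}
Eliminating the second unknown, we see that $\lambda$ is an eigenvalue of $\cL$ as soon as the operator
\begin{equation}\label{pencil}
(\lambda D-w)F^{-1}(\lambda E-w)-G-\z:\ H^2(\R)\to L^2(\R)
\end{equation}
has a nonzero kernel. For $w=0$ and $\mu=\lambda^2$, this operator is $-(m_\mu+\z)$, where $m_\mu=(FG-\mu DE)/F$.

Let $\mu_*=\inf_{z\ge0}\beta(z)>0$. If $\Delta>0$, then by \eqref{bezout} the infimum is attained at a point $z_*>0$, and $FG-\mu_*DE$ is a positive multiple of $(z-z_*)^2$. If $\Delta=0$, then $\mu_*=fg/de<1$ and $FG-\mu_*DE=1-\mu_*$. The set $\{z:DE\le0\}$ is a compact subset of $(-\infty,0)$. So in both cases, for $\mu<\mu_*$ close to $\mu_*$, the quadratic polynomial
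\[
FG-\mu DE=(FG-\mu_*DE)+(\mu_*-\mu)DE
\]
is positive on all of $\R$. Write its roots as $-\omega^2$ and $-\bar\omega^2$, with $\re\omega>0$ and $\im\omega\ne0$. The convolution kernels of $m_\mu^{-1}$ and $(Fm_\mu)^{-1}$ then have the form
\begin{equation}\label{kernels}
\re\bigl(c_0e^{-\omega|x|}\bigr)\quad\text{and}\quad\re\bigl(c_1e^{-\omega|x|}\bigr),\qquad c_0,c_1\neq0 .
\end{equation}
If $(m_\mu+\z)\psi=0$, then $\phi=F^{-1}\psi$ solves the fourth order differential equation
\begin{equation}\label{ODE}
(FG-\mu DE)\phi+\z F\phi=0 .
\end{equation}

\begin{lemma}\label{double}
For every $r$ there are $\mu$ as above and a real $\z\in C_c^\infty(\R)$, arbitrarily small in $H^r$, such that $\dim\ker(m_\mu+\z)\ge2$.
\end{lemma}

\begin{proof}
We use the Birman--Schwinger principle. Fix a real $\rho\in C_c^\infty(\R)$, $\rho\not\equiv0$, and let $\nu$ be the largest eigenvalue of the compact nonnegative operator $\rho m_\mu^{-1}\rho$. The map $\varphi\mapsto m_\mu^{-1}(\rho\varphi)$ injects its eigenspace into $\ker(m_\mu-\rho^2/\nu)$.

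We have $\nu\to\infty$ as $\mu\uparrow\mu_*$. By monotone convergence, it suffices to find $\varphi\in L^2$ with $\int|\widehat{\rho\varphi}|^2/m_{\mu_*}=\infty$. If $\Delta>0$, take $\widehat{\rho\varphi}(\sqrt{z_*})\ne0$. If $\Delta=0$, take $\rho\varphi\notin H^1$.

Fix $\mu$ with $\nu$ large. If $\nu$ is a multiple eigenvalue, we take $\z=-\rho^2/\nu$. Otherwise let $\varphi$ be a real unit eigenfunction and put $c_2=\int e^{-\omega x}\rho\varphi\,dx$. Then $c_2\ne0$: if not, by \eqref{kernels} the nonzero solution $(Fm_\mu)^{-1}(\rho\varphi)$ of \eqref{ODE} would vanish on a half-line.

For large $L$ let $\rho_L(x)=\rho(x-L)+\rho(-x-L)$. On even and on odd functions, $\rho_Lm_\mu^{-1}\rho_L$ has the same nonzero eigenvalues as $\rho m_\mu^{-1}\rho\pm R_L$ respectively, where $R_L$ has the kernel $\rho(x)\rho(x')\re(c_0e^{-\omega(2L+x+x')})$. By perturbation of a simple eigenvalue, the largest ones are
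\[
\nu_\pm(L)=\nu\pm\re\bigl(c_0c_2^2e^{-2\omega L}\bigr)+O\bigl(e^{-4L\re\omega}\bigr).
\]
They are continuous in $L$. Since $\im\omega\ne0$, their difference changes sign, and hence vanishes, for arbitrarily large $L$. For such $L$ we take $\z=-\rho_L^2/\nu_+(L)$. Its $H^r$ norm is $O(1/\nu)$.
\end{proof}

\begin{lemma}\label{nonreal}
For every $r$ there are real $w_*,\z_*\in C_c^\infty(\R)$, arbitrarily small in $H^r$, for which $\cL$ has a non-real eigenvalue.
\end{lemma}

\begin{proof}
Take $\mu$ and $\z$ from Lemma \ref{double}. To the right of the support of $\z$, an $L^2$ solution of \eqref{ODE} is a combination of $\re e^{-\omega x}$ and $\im e^{-\omega x}$, and it is determined by this combination. So the kernel has dimension exactly two. Choose a real basis $\psi_1,\psi_2$ with $\langle DEF^{-1}\psi_i,\psi_j\rangle=\delta_{ij}$, and put $\phi_i=F^{-1}\psi_i$. For large $x$, each of the pairs $(\psi_1,\psi_2)$ and $(\phi_1,\phi_2)$ is a basis of the span of $\re e^{-\omega x}$ and $\im e^{-\omega x}$. It follows that
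\begin{enumerate}
\item[(i)] $\psi_1^2$, $\psi_1\psi_2$ and $\psi_2^2$ are linearly independent;
\item[(ii)] the Wronskian $\phi_2\phi_1'-\phi_1\phi_2'$ is not constant.
\end{enumerate}

Let $(w_*,\z_*)=(\epsilon w_1,\z+\epsilon\z_1)$ with real $w_1,\z_1\in C_c^\infty$. By the Lyapunov--Schmidt reduction, for $(\lambda,\epsilon)$ near $(\sqrt\mu,0)$ the operator \eqref{pencil} has a kernel if and only if an analytic $2\times2$ matrix of the form
\[
2\sqrt\mu\,(\lambda-\sqrt\mu)\,\mathrm{Id}-\epsilon\mathsf N+O\bigl(|\lambda-\sqrt\mu|^2+\epsilon^2\bigr)
\]
is singular, where
\[
\mathsf N_{ij}=\int\z_1\psi_i\psi_j+\sqrt\mu\int w_1\bigl(\psi_jD\phi_i+\psi_iE\phi_j\bigr).
\]
Since $D-E=(e-d)\p_x^2$ and $\psi_i=\phi_i+f\phi_i''$,
\[
\mathsf N_{12}-\mathsf N_{21}=\sqrt\mu\,(e-d)\int w_1\,(\phi_2\phi_1'-\phi_1\phi_2')' .
\]
By (ii) we can choose $w_1$ so that this is nonzero. By (i) we can then choose $\z_1$ so that the symmetric part of $\mathsf N$ vanishes. The eigenvalues of $\mathsf N$ are now $\pm in_0$ with $n_0>0$. Rouch\'e's theorem gives eigenvalues $\lambda=\sqrt\mu\pm i\epsilon n_0/(2\sqrt\mu)+o(\epsilon)$ of $\cL$, which are not real for small $\epsilon\neq0$.
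\end{proof}

\subsection{Nonexistence}
Let $s\ge6$ be an integer and $n=2s-5$.

{\bf Step 1. The data.} Take $w_*,\z_*$ from Lemma \ref{nonreal}, small in $H^{n+1}$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put
\[
\bar u_0=\bigl(\nabla(y\chi(y)w_*(x)),\ \chi(y)\z_*(x)\bigr),\qquad\text{so that}\quad \bar u_0(\cdot,0)=(0,w_*,\z_*).
\]
The real operator $\mathsf H=M^{-1}(L_2+N_2(\bar u_0(\cdot,0)))$ has an eigenvalue $\lambda$ with $\im\lambda<0$. It differs from a multiplier with real spectrum by a compact operator that gains two derivatives, and so does $\mathsf H^\top$. By the analytic Fredholm theorem, $\lambda$ is an isolated eigenvalue of $\mathsf H^\top$ of finite algebraic multiplicity. The Riesz projection and the reduced resolvent preserve $H^\infty(\R)$.

Let $\mathsf H^\top\ell=\lambda\ell$ with $\ell\ne0$, and put $\tilde\ell=M^{-1}\ell$. The first equation, $\frac12w_*\tilde\ell_1=\lambda B\tilde\ell_1$, forces $\ell_1=0$ because $\lambda$ is not real. The third, $F\tilde\ell_2+w_*\tilde\ell_3=\lambda D\tilde\ell_3$, then shows that $\ell_3\ne0$. Choose a real $\vartheta\in C_c^\infty(\R)$, as small as we like, with $\langle\vartheta,\ell_3\rangle\ne0$. With $y_+=\max(y,0)$, set
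\[
u_0=\bar u_0+\chi(y)\,y_+^n\,\vartheta(x)\,e_3 .
\]
This datum is compactly supported, curl-free and small in $H^n(\R^2)$. Suppose that $u\in C([0,T];H^s)$ solves \eqref{system} with $u(0)=u_0$.

{\bf Step 2. Linearization.} Let $\bar u$ be the Taylor polynomial in $t$, of degree $n$, of the formal solution with datum $\bar u_0$. It solves \eqref{system} up to $O(t^n)$ in $H^\infty$. Put $r=u-\bar u$.

The equation gives $\p_t^ju\in C([0,T];H^{s-j})$ for $j\le s-2$. So $r$ is a $C^{s-2}$ function of $(t,y)$ with values in $H^1(\R)$, with bounded derivatives. The derivatives of $u$ in $(t,y)$ at $(0,0)$, up to order $s-3$, are determined through the equation by the functions $\p_y^ju_0(\cdot,0)$ with $j\le s-3$. These functions are the same for $u_0$ and $\bar u_0$. Hence
\[
\|r(t,\cdot,y)\|_{H^1}\lesssim(t+|y|)^{s-2},\qquad \|r_y(t,\cdot,y)\|_{H^1}\lesssim(t+|y|)^{s-3}.
\]
Let $\cP$ be the linearization at $\bar u$ of \eqref{system}, multiplied by $M^{-1}$. Then $\cP r=-M^{-1}(N_1(r)r_x+N_2(r)r_y)+O(t^n)$, and so
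\begin{equation}\label{Pr}
\|(\cP r)(t,\cdot,y)\|_{L^2(\R)}\lesssim(t+|y|)^n .
\end{equation}

{\bf Step 3. Test functions.} Let $\mathcal X$ be the space of functions
\[
\Psi(t,y)=\int e^{i\eta(y-\lambda t)}p(t,\eta)\,d\eta,
\]
where $p$ is a polynomial in $t$ with coefficients in $C_c^\infty((1,2);H^\infty(\R)^3)$. They decay rapidly on $\{t\ge0\}$, together with their derivatives. The space $\mathcal X$ is stable under $\p_t$ and $\p_y$, under multiplication by $t$ and $y$, and under continuous operators on $H^\infty(\R)^3$.

The operator $\p_t+\mathsf H^\top\p_y$ acts on $p$ as $\p_t+i\eta(\mathsf H^\top-\lambda)$, and it maps $\mathcal X$ onto $\mathcal X$. Indeed, on the range of the Riesz projection $\mathsf H^\top-\lambda$ is nilpotent, and Duhamel's formula gives a polynomial solution. On the kernel of the projection it is invertible, and the Neumann series in $\p_t$ is finite.

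In the variables $(t/\delta,y/\delta)$, Taylor expansion of the coefficients at $(0,0)$ gives
\[
\delta\,\cP^\top\sim-(\p_t+\mathsf H^\top\p_y)+\sum_{j\ge1}\delta^j\cP_j,
\]
where each $\cP_j$ preserves $\mathcal X$. Let $\Psi_0\in\mathcal X$ have the amplitude $p=\rho(\eta)\ell$, with $0\le\rho\in C_c^\infty(1,2)$ and $\rho\not\equiv0$. Choose $\Psi_j\in\mathcal X$ successively so that $(\p_t+\mathsf H^\top\p_y)\Psi_j=\sum_{i=1}^j\cP_i\Psi_{j-i}$. Then
\[
\Psi^\delta(t,y)=\sum_{j=0}^{n+2}\delta^j\Psi_j(t/\delta,y/\delta)
\quad\text{satisfies}\quad
\int_0^T\!\!\int_\R\|\cP^\top\Psi^\delta\|_{L^2(\R)}\,dy\,dt=O(\delta^{n+2}).
\]

{\bf Step 4. The contradiction.} Pair $\cP r$ with $\Psi^\delta$ and integrate by parts on $[0,T]\times\R^2$. The boundary term at $t=T$ is exponentially small as $\delta\to0$. By \eqref{Pr} and Step 3,
\[
\int_\R\langle r(0,\cdot,y),\Psi^\delta(0,y)\rangle\,dy=O(\delta^{n+2}).
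\]
On the other hand $r(0)=\chi(y)y_+^n\vartheta e_3$, so the same integral equals
\[
\delta^{n+1}\,i^{n+1}\,n!\,\langle\vartheta,\ell_3\rangle\int\eta^{-n-1}\rho(\eta)\,d\eta+O(\delta^{n+2}).
\]
The coefficient of $\delta^{n+1}$ is not zero. This contradiction proves Theorem \ref{thm original}(2).\qed

\section{Final remarks}
Apart from the family \eqref{boundary}, we have not treated the linearly well-posed parameters outside \eqref{generic}, for instance those with $bde=0$. The threshold $s\ge30$ in Theorem \ref{thm original}(1) comes from Step 3 of the proof of Lemma \ref{factor} and has not been optimized. Theorem \ref{thm original}(2) excludes a Sobolev theory with any fixed loss of derivatives, but it makes no claim about $H^\infty$ or analytic data. The question raised in \cite{LSX} of global existence for small data remains open for the systems shown here to be well-posed.

\begin{thebibliography}{99}

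\bibitem{Alin} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{AL} B. Alvarez-Samaniego and D. Lannes, \emph{Large time existence for 3D water-waves and asymptotics}, Invent. Math. 171 (2008), 485--541.

\bibitem{BCS1} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I: Derivation and linear theory}, J. Nonlinear Sci. 12 (2002), 283--318.

\bibitem{BCS2} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II: The nonlinear theory}, Nonlinearity 17 (2004), 925--952.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. 178 (2005), 373--410.

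\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. 106 (2016), 203--236.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper}, Lecture Notes in Phys. 345, Springer, 1989, 118--197.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{LS} D. Lannes and J.-C. Saut, \emph{Weakly transverse Boussinesq systems and the Kadomtsev--Petviashvili approximation}, Nonlinearity 19 (2006), 2853--2875.

\bibitem{Lax} P. D. Lax, \emph{Asymptotic solutions of oscillatory initial value problems}, Duke Math. J. 24 (1957), 627--646.

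\bibitem{LSX} Q. Li, J.-C. Saut and L. Xu, \emph{Long time existence for a class of weakly transverse Boussinesq systems}, arXiv:2410.11508.

\bibitem{Me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368 (2005), 337--356.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface-waves-type Boussinesq systems II}, SIAM J. Math. Anal. 49 (2017), 2321--2386.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

\bibitem{ST} S. Selberg and A. Tesfahun, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.

\end{thebibliography}

\end{document}
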